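\documentclass[12pt]{amsart}
\usepackage{a4wide,mathrsfs,amssymb}

\newcommand{\C}{\mathscr C}
\newcommand{\F}{\mathscr F}
\newcommand{\N}{\mathscr N}
\newcommand{\B}{\mathscr B}
\newcommand{\LL}{\mathscr L}
\renewcommand{\O}{\mathscr O}
\newcommand{\oo}[1]{\O^{(#1)}}
\newcommand{\PP}{\mathbb P}
\newcommand{\on}{{\restriction}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\Hg}{\mathit{Hg}}
\newcommand{\supp}{\operatorname{supp}}

\swapnumbers
\theoremstyle{remark}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{MainLemma}[Theorem]{Main Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Conclusion}[Theorem]{Conclusion}

\title{Clones on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldstern and Shelah proved that a weakly compact cardinal carries exactly two precomplete clones containing all unary functions. We obtain the same conclusion from a strictly weaker partition property, which holds if and only if Gavrilov's ``never 1-1'' functions form a clone.

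We then show that the converse of the Goldstern--Shelah theorem is true for inaccessible cardinals, but can fail for other regular cardinals. It is consistent that the continuum is regular and that there are exactly two such clones on the real line. The consistency strength of this statement is exactly that of a weakly compact cardinal.
\end{abstract}

\maketitle

\section{Introduction}

\begin{Definition}
Given a set $X$, let $\oo n$ consist of the functions $X^n\to X$, and let $\O=\bigcup_{n\ge1}\oo n$. A subset of $\O$ is a {\em clone} if the projections belong to it and it is closed under composition. A clone is {\em precomplete} if it is maximal among the clones different from $\O$. We say that a clone is {\em above} $\oo1$ if every unary function belongs to it.
\end{Definition}

A system of functions generates $\O$ with the help of the unary functions iff it is contained in no precomplete clone above $\oo1$. So a short list of these clones amounts to a completeness criterion.

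On a {\bf finite} set with at least three elements the list has a single entry, by a theorem of S\l upecki (see the survey \cite{GP}). On a {\bf countably infinite} set it has two entries, as Gavrilov showed in \cite{Ga}. The first is determined by the ``almost unary'' functions, and Davies and Rosenberg \cite{DR} found its analogue on every regular cardinal. The second consists of the ``never 1-1'' functions.

For {\bf uncountable} regular $\lambda=|X|$, Goldstern and Shelah \cite{GS} discovered two extremes. If $\lambda$ is weakly compact, Gavrilov's theorem remains true. If $\lambda$ carries a sufficiently strong coloring, for instance if it is the successor of an uncountable regular cardinal, the list has $2^{2^\lambda}$ entries.

It is natural to ask whether weak compactness is needed for the first result. In particular, can Gavrilov's theorem hold on the real line? We replace weak compactness by a principle $\Hg(\lambda)$, which asks only that every binary function be canonical on some ``half graph'' of size $\lambda$ (definition \ref{def.hg}).

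\begin{Theorem}\label{thm.zfc}
Let $\lambda$ be an infinite regular cardinal, and consider these statements.
\begin{enumerate}
\item $\lambda$ is weakly compact or $\lambda=\aleph_0$.
\item $\Hg(\lambda)$.
\item The never 1-1 functions on $\lambda$ form a clone.
\item There are exactly two precomplete clones above $\oo1$ on $\lambda$.
\item $\lambda$ has the tree property.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)\Rightarrow(4)\Rightarrow(5)$. If $\lambda$ is a strong limit, all five are equivalent.
\end{Theorem}

Our main result is that (2), unlike (1), can hold at the continuum.

\begin{Theorem}\label{thm.main}
Let $\lambda$ be weakly compact. There is a $\lambda$-cc forcing extension in which $2^{\aleph_0}=\lambda$ and $\Hg(\lambda)$ holds. In this extension there are exactly two precomplete clones on $\mathbb R$ which contain all unary functions.
\end{Theorem}

The tree property at an uncountable regular cardinal makes it weakly compact in $L$ (fact \ref{fact.wc}). So the large cardinal assumption is optimal.

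\begin{Conclusion}
The following are equiconsistent over ZFC.
\begin{enumerate}
\item There is a weakly compact cardinal.
\item $2^{\aleph_0}$ is regular, and there are exactly two precomplete clones above $\oo1$ on $\mathbb R$.
\item Some uncountable regular cardinal which is not weakly compact carries exactly two precomplete clones above $\oo1$.
\end{enumerate}
\end{Conclusion}

Theorem \ref{thm.main} also gives the partition relation $2^{\aleph_0}\to(2^{\aleph_0};2^{\aleph_0})^2_\theta$ for all $\theta<2^{\aleph_0}$. This should be compared with the ZFC theorem $2^{\aleph_0}\not\to[2^{\aleph_0}]^2_{\aleph_0}$ of Galvin and Shelah \cite{GaSh}. The closest earlier work we know is Shelah's \cite{Sh276,Sh918}, on relations such as $\mu^{++}\to(\mu,(\mu;\mu)_\mu)^2$ below the continuum. There the half graph is smaller than the set being colored, whereas for clones we need one of full size.

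Our forcing uses conditions of large support which may be changed in only a few places. This idea comes from \cite{Sh276} and from the pseudo-products of Fuchino, Shelah and Soukup \cite{FSS}; in \cite{Sh918} it is applied to many cardinals at once. In our version each condition chooses its own family of sets on which changes are restricted.

Sections \ref{sec.never} and \ref{sec.tree} prove theorem \ref{thm.zfc}. Section \ref{sec.force} contains the forcing, and uses nothing from these two sections except the definition of $\Hg(\lambda)$. The standard facts on partition relations and weak compactness are collected in an appendix. We do not know whether (4) implies (2) in theorem \ref{thm.zfc} when $\lambda$ is not a strong limit.

\begin{Notation}
The base set is always an infinite regular cardinal $\lambda$. ``Small'' and ``few'' refer to cardinality $<\lambda$. We fix a 1-1 map $\pr{\cdot,\cdot}:\lambda\times\lambda\to\lambda\setminus\{0\}$, and put
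$$\nabla=\{(x,y):x<y<\lambda\},\qquad \Delta=\{(x,y):y<x<\lambda\}.$$
We write $cl(f_1,\dots,f_n)$ for the clone generated by $\oo1\cup\{f_1,\dots,f_n\}$.

A function is {\em essentially unary} if it depends on at most one variable. A binary function is {\em unary on} a set if it agrees there with an essentially unary one. A binary $f$ is {\em almost unary} if all the sets $f[\{x\}\times\lambda]$ are small, or all the sets $f[\lambda\times\{y\}]$ are small. A clone is {\em heavily binary} if it has a binary member which is not almost unary, such as $\max$.
\end{Notation}

The following can be found in \cite[sections 1 and 3]{GS}; part (3) is due to Davies and Rosenberg \cite{DR}.

\begin{Fact}\label{fact.gs}
\begin{enumerate}
\item If $f\in\oo2$ is 1-1, then $cl(f)=\O$. Every clone above $\oo1$ other than $\O$ extends to a precomplete clone.
\item Exactly one precomplete clone above $\oo1$ is not heavily binary.
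\item Let $\C$ be a heavily binary clone above $\oo1$. If some binary $f\in\C$ is 1-1 on $\nabla$ and satisfies $f[\nabla]\cap f[\lambda^2\setminus\nabla]=\emptyset$, then $\C=\O$.
\end{enumerate}
\end{Fact}

\section{Never 1-1 functions}\label{sec.never}

\begin{Definition}\label{def.hg}
An {\em embedding} is a pair $(u,v)$ of 1-1 maps $\lambda\to\lambda$ with $u(i)<v(k)$ whenever $i<k$. For such a pair we call $(i,k)\mapsto f(u(i),v(k))$ a {\em copy} of $f\in\oo2$. The principle $\Hg(\lambda)$ says:
\begin{quote}
Every $f\in\oo2$ has a copy which is 1-1 on $\nabla$ or unary on $\nabla$.
\end{quote}
\end{Definition}

A copy of a copy is a copy, and both alternatives are inherited by copies. Hence under $\Hg(\lambda)$ a single embedding works for any finitely many given functions. The implication $(1)\Rightarrow(2)$ of theorem \ref{thm.zfc} is immediate from fact \ref{fact.wc}(1).

The next notion goes back to \cite{Ga}; we use the formulation of \cite{GP}.

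\begin{Definition}
We call $f\in\oo n$ {\em never 1-1} if there are no essentially unary $g_1,\dots,g_n\in\oo2$ such that $f(g_1,\dots,g_n)$ is 1-1 on $\nabla$. Let $\N$ be the set of never 1-1 functions.
\end{Definition}

Clearly $\N\ne\O$, and $\N$ contains the essentially unary functions. Also $\max\in\N$, since $\max(g_1,g_2)$ takes at most six values on a $3\times3$ rectangle.

\begin{Fact}\label{fact.thin}
Call $u,v$ {\em interleaved} if $\max(u(i),v(i))<\min(u(k),v(k))$ for all $i<k$. In this case both $(u,v)$ and $(v,u)$ are embeddings.
\begin{enumerate}
\item If $u,v$ are 1-1 on a final segment of $\lambda$, then $u\circ e$ and $v\circ e$ are interleaved for some increasing $e:\lambda\to\lambda$.
\item If $h\in\oo2\setminus\N$, there are interleaved $u,v$ such that $h(u(i),v(k))$ or $h(v(k),u(i))$ is a 1-1 function of $(i,k)\in\nabla$.
\end{enumerate}
\end{Fact}

\begin{proof}
For (1), choose $e$ by recursion, using regularity. For (2), let $h(g_1,g_2)$ be 1-1 on $\nabla$. One of $g_1,g_2$ must be a 1-1 function of $i$, and the other a function of $k$ which is 1-1 for $k>0$. Now apply (1).
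\end{proof}

\begin{Lemma}\label{lemma.clone}
$\Hg(\lambda)$ holds iff $\N$ is a clone.
\end{Lemma}

\begin{proof}
Assume $\Hg(\lambda)$. Let $f,f_1,\dots,f_m\in\N$ and $h_l=f_l(g_1,\dots,g_n)$, where the $g_j\in\oo2$ are essentially unary. Suppose that $f(h_1,\dots,h_m)$ is 1-1 on $\nabla$. After applying an embedding, each $h_l$ is 1-1 or unary on $\nabla$. As $f_l\in\N$, each is unary on $\nabla$. This contradicts $f\in\N$.

Conversely, let $\N$ be a clone, and assume that no copy of $f\in\oo2$ is unary on $\nabla$. Put $h(x,y)=\pr{x,f(x,y)}$ on $\nabla$, and $g(w,y)=\pr{x,y}$ if $w=h(x,y)$ for some $x<y$. All other values of $h$ and $g$ are $0$. Since $g(h(x,y),y)$ is 1-1 on $\nabla$, one of $g,h$ is outside $\N$.

Suppose $g\notin\N$, and take $u,v$ from \ref{fact.thin}(2). The range of $g(\cdot,u(0))$ is small, so it is $g(u(i),v(k))$ which is 1-1 on $\nabla$. Dropping an initial segment of the indices, we may assume that it is nonzero there. Thus $u(i)=\pr{x_i,z_i}$, where the $x_i$ are distinct, and for $i<k$ we have $x_i<v(k)$ and $f(x_i,v(k))=z_i$. This is a copy of $f$ which is unary on $\nabla$, a contradiction.

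So $h\notin\N$. Since $h$ vanishes off $\nabla$, fact \ref{fact.thin}(2) gives a copy of $h$ which is 1-1 on $\nabla$. Replace $f$ by the corresponding copy. Now $f(x,y)\ne f(x,y')$ whenever $x<y<y'$.

Repeat this with $h(x,y)=\pr{y,f(x,y)}$ on $\nabla$, and $g(x,w)=\pr{x,y}$ if $w=h(x,y)$ for some $y>x$. Again each $g(\cdot,w)$ has small range, and $g\notin\N$ would give a copy of the form $f(u(i),y_k)=z_k$. So we may also assume $f(x,y)\neq f(x',y)$ whenever $x<x'<y$.

Finally choose an increasing $e:\lambda\to\lambda$ such that the values $f(e(i),e(k))$, $i<k$, differ from all values obtained before step $k$. Only few candidates for $e(k)$ are excluded. The copy given by $(e,e)$ is 1-1 on $\nabla$.
\end{proof}

The next lemma adapts the argument of \cite[section 5]{GS} to half graphs.

\begin{Lemma}\label{lemma.complete}
Assume $\Hg(\lambda)$. If $\C$ is a heavily binary clone above $\oo1$ and $\C\not\subseteq\N$, then $\C=\O$.
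\end{Lemma}

\begin{proof}
Some binary $F\in\C$ is 1-1 on $\nabla$. Apply $\Hg(\lambda)$ to $(x,y)\mapsto F(y,x)$; by \ref{fact.thin}(1) we may take the embedding $(u,v)$ to be interleaved. Replace $F$ by $F(v(x),u(y))$. Then $F$ is still 1-1 on $\nabla$, and one of two cases occurs.

{\em Case 1: $F$ is 1-1 on $\Delta$.} Choose $x_0<y_0<x_1<y_1<\cdots$ by a recursion of length $\lambda$. When choosing $x_k$, make the values $F(x_k,y_i)$, $i<k$, different from all values obtained so far. When choosing $y_k$, do the same for $F(x_i,y_k)$, $i\le k$. Each time only few candidates fail. Then $(i,k)\mapsto F(x_i,y_k)$ is 1-1, so $\C=\O$.

{\em Case 2: on $\Delta$ we have $F(x,y)=h(x)$ throughout, or $F(x,y)=h(y)$ throughout.} Let $\Phi(z)=\{x,y\}$ if $h(z)=F(x,y)$ with $x<y$, and $\Phi(z)=\emptyset$ if there is no such pair. By fact \ref{fact.free} there is $S$ of size $\lambda$ with $\Phi(z)\cap S\subseteq\{z\}$ for $z\in S$. Then $h[S]$ is disjoint from $F[\nabla\cap S^2]$. Let $e$ enumerate $S$ increasingly. Fact \ref{fact.gs}(3) applies to $F(e(2x+1),e(2y))$.
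\end{proof}

\begin{Conclusion}\label{concl.two}
If $\Hg(\lambda)$ holds, there are exactly two precomplete clones above $\oo1$, namely $\N$ and the clone of fact \ref{fact.gs}(2).
\end{Conclusion}

\begin{proof}
By the two lemmas, $\N$ is the largest heavily binary clone above $\oo1$ other than $\O$.
\end{proof}

\section{Aronszajn trees}\label{sec.tree}

\begin{Theorem}\label{thm.tree}
If $\lambda$ does not have the tree property, there are at least three precomplete clones above $\oo1$.
\end{Theorem}

Fix a tree $T$ of height $\lambda$ with small levels and no chain of size $\lambda$. By K\H onig's lemma $\lambda$ is uncountable. We may assume that the set of nodes is $\lambda$. For each $\beta<\lambda$ pick a node $t_\beta$ of height $\beta$. Let $r(\alpha,\beta)$ be the node $\le_T t_\beta$ of height $\min(\alpha,\beta)$. Let $g(s,t)=\pr{s,t}$ if $s<_Tt$, and $g(s,t)=0$ otherwise.

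\begin{Lemma}
$cl(\max,r)\ne\O$.
\end{Lemma}

\begin{proof}
We claim that for every binary $h$ in this clone there are small sets $F(x)$ and finite sets $K(y)$ with $h(x,y)\in F(x)\cup K(y)$ for all $x,y$. This holds for projections, and it is preserved by unary functions and by $\max$. Suppose that $F,K$ work for both $h_1$ and $h_2$. Then $r(h_1(x,y),h_2(x,y))$ either has height at most $\sup F(x)$, or lies in the finite set $r[K(y)^2]$. This proves the claim.

If such an $h$ were 1-1, all but few $y$ would satisfy $h(n,y)\notin F(n)$ for all $n<\omega$. For these $y$ the set $K(y)$ would be infinite.
\end{proof}

For the other clone we use the ultrafilter argument familiar from the specialization of Aronszajn trees.

\begin{Lemma}
$cl(\max,g)\ne\O$.
\end{Lemma}

\begin{proof}
Given a uniform ultrafilter $U$ on $\lambda$, say that $\varphi(x,y)$ holds a.e.\ if $\{x:\{y:\varphi(x,y)\}\in U\}\in U$. We prove by induction on terms:
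\begin{quote}
For every binary $h\in cl(\max,g)$ and every unbounded $S\subseteq\lambda$ there are an unbounded $S'\subseteq S$ and an essentially unary $h'$ such that $h=h'$ a.e., for every uniform $U\ni S'$.
\end{quote}
This suffices. Indeed, any a.e.\ true statement holds on some $2\times2$ rectangle, so $h$ is not 1-1.

After applying the induction hypothesis to the subterms, the only nontrivial case is that $\max$ or $g$ is applied to $u(x)$ and $v(y)$, in either order. Shrink $S$ so that each of $u,v$ is constant or 1-1 on it. If one is constant we are done. Otherwise, a.e., $v(y)$ is a larger ordinal than $u(x)$ and has larger height. Thus $\max(u(x),v(y))=v(y)$ and $g(v(y),u(x))=0$ a.e.

Also $g(u(x),v(y))=0$ a.e. If not, there are $\lambda$ many $x\in S$ with $\{y:u(x)<_Tv(y)\}\in U$. Any two of these nodes $u(x)$ have a common upper bound, so they form a chain of size $\lambda$.
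\end{proof}

\subsection*{Proof of theorems \ref{thm.tree} and \ref{thm.zfc}}
The function $(\alpha,\beta)\mapsto g(r(\alpha,\beta),t_\beta)$ is 1-1 and nonzero on $\nabla$, and zero elsewhere. So $cl(\max,r,g)=\O$ by \ref{fact.gs}(3). Hence $cl(\max,r)$ and $cl(\max,g)$ extend to two different heavily binary precomplete clones. Fact \ref{fact.gs}(2) provides a third precomplete clone.

Together with section \ref{sec.never} this gives all the implications of theorem \ref{thm.zfc}. Its last sentence follows from fact \ref{fact.wc}(2). \qed

\section{The continuum}\label{sec.force}

In this section $\lambda$ is weakly compact, and $\nu,\sigma$ range over infinite regular cardinals. A subset of $\lambda$ is an {\em Easton set} if its intersection with each inaccessible $\beta\le\lambda$ is bounded in $\beta$. Stronger conditions are smaller.

A condition will give finite approximations to many reals. It will also ``freeze'' certain sets of coordinates: once a set of size $\nu$ is frozen, an extension may change the condition on fewer than $\nu$ of its points. Freezing smaller sets counts as a change.

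\begin{Definition}\label{def.P}
For $X\subseteq\lambda$, let $\PP(X)$ consist of the pairs $p=(s^p,\F^p)$ such that:
\begin{enumerate}
\item $s^p$ assigns a finite 0-1 sequence to each $\alpha<\lambda$ (formally, only the nonempty values are recorded);
\item $\F^p$ is a family of sets, each of infinite regular cardinality;
\item for each uncountable $\nu$, every point lies in fewer than $\nu$ members of $\F^p$ of size $<\nu$;
\item $\supp p=\{\alpha:s^p(\alpha)\ne\emptyset\}\cup\bigcup\F^p$ is an Easton subset of $X$.
\end{enumerate}
Let $I_\nu(p)$ be the ideal of sets which can be covered by fewer than $\nu$ sets, each of them a singleton or a member of $\F^p$ of size $\nu$. Write $p=_Yq$ if $s^p,s^q$ agree on $Y$ and, for every $\nu$, the ideals $I_\nu(p)$ and $I_\nu(q)$ contain the same subsets of $Y$.

We let $q\le p$ iff $s^q(\alpha)\supseteq s^p(\alpha)$ for all $\alpha$, and for every $\nu$:
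\begin{quote}
$I_\nu(p)\subseteq I_\nu(q)$, and for each $Z\in I_\nu(p)$ there is $D$ with $|D|<\nu$ and $q=_{Z\setminus D}p$.
\end{quote}
\end{Definition}

This is a preorder. If $I_\nu(p)\subseteq I_\nu(q)$ for all $\nu$, then $p=_Yq$ just says that $s^p,s^q$ agree on $Y$ and that $A\cap Y\in I_{|A|}(p)$ for all $A\in\F^q$.

The restriction $p\on Y\in\PP(Y)$ keeps the values of $s^p$ on $Y$ and has the family $\{A\cap Y:A\in\F^p,\ |A\cap Y|=|A|\}$. For conditions $a,b$ with disjoint supports, $a\cup b$ denotes their componentwise union.

\begin{Fact}\label{fact.prod}
\begin{enumerate}
\item $p\on Y=_Yp$. If $p=_Yq$ and $p=_{Y'}q$, then $p=_{Y\cup Y'}q$. If $p=_Yq$, then $p\on Y\le q\on Y\le p\on Y$.
\item Let $X$ be the disjoint union of $Y$ and $Y'$. For $p,q\in\PP(X)$ we have $q\le p$ iff $q\on Y\le p\on Y$ and $q\on Y'\le p\on Y'$. So $\PP(X)$ is equivalent to $\PP(Y)\times\PP(Y')$.
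\item $\PP(\beta)\subseteq V_\beta$ for inaccessible $\beta\le\lambda$.
\item $\PP(\lambda)$ is $\lambda$-cc and forces $2^{\aleph_0}=\lambda$.
\end{enumerate}
\end{Fact}

\begin{proof}
Parts (1) and (2) hold because $I_\nu(p)$ is a $\nu$-complete ideal containing all sets of size $<\nu$. Part (3) holds because supports are Easton sets.

For (4), let $p_\beta$ $(\beta<\lambda)$ be given. The inaccessibles are stationary in $\lambda$, so by (3) and Fodor's lemma $p_\beta\on\beta$ is constant on an unbounded set. Take $\beta<\beta'$ in this set with $\supp p_\beta\subseteq\beta'$. By (2), $p_\beta\cup p_{\beta'}\on[\beta',\lambda)$ extends both $p_\beta$ and $p_{\beta'}$. So the forcing is $\lambda$-cc, and there are only $\lambda$ nice names for reals. Lengthening finitely many values of $s^p$ always gives an extension of $p$. Hence the $\lambda$ generic reals $\bigcup_{p\in G}s^p(\alpha)$ are distinct.
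\end{proof}

\begin{MainLemma}\label{lemma.main}
Let $\kappa<\lambda$ be Mahlo, and let $E_\gamma$ $(\gamma<\kappa)$ be dense subsets of $\PP([\kappa,\lambda))$. Then there are an unbounded $S\subseteq\kappa$ and conditions $r_\gamma\in E_\gamma$ $(\gamma\in S)$ such that $\{r_\gamma:\gamma\in S\cap\xi\}$ has a lower bound in $\PP([\kappa,\lambda))$ for every $\xi<\kappa$.
\end{MainLemma}

Before proving the lemma we derive the theorem from it.

\subsection*{Proof of theorem \ref{thm.main}}
By \ref{fact.prod}(4) and \ref{concl.two} it is enough to show that $\PP(\lambda)$ forces $\Hg(\lambda)$. Let $p$ force $\dot f:\lambda\times\lambda\to\lambda$.

Consider a Mahlo cardinal $\beta<\lambda$ with $p\in\PP(\beta)$. For $\gamma<\beta$, let $E^\beta_\gamma$ be the set of $r\in\PP([\beta,\lambda))$ such that $a\cup r$ decides $\dot f(\gamma,\beta)$ for some $a\le p$ in $\PP(\beta)$. These sets are dense by \ref{fact.prod}(2). The main lemma gives an unbounded $S_\beta\subseteq\beta$ and conditions $r^\beta_\gamma\in E^\beta_\gamma$ for $\gamma\in S_\beta$. Choose a witness $a^\beta(\gamma)$ for each of them, so that $a^\beta:S_\beta\to V_\beta$.

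There is a function $a$, whose domain $S$ is unbounded in $\lambda$, such that
\begin{equation}\tag{$*$}
\text{for each $\xi<\lambda$ there are unboundedly many $\beta$ with }a^\beta\on\xi=a\on\xi.
\end{equation}
To see this, let $R$ be the map $\beta\mapsto a^\beta$. By \ref{fact.wc}(3), $(V_\lambda,\in,R)$ has a transitive elementary extension $(M,\in,R^*)$ with $\lambda\in M$. As $\lambda$ is Mahlo in $M$, the function $a=R^*(\lambda)$ is defined. It maps an unbounded subset of $\lambda$ into $V_\lambda$. For $\xi,\zeta<\lambda$ we have $a\on\xi\in V_\lambda$, and $M$ satisfies ``$R^*(\beta)\on\xi=a\on\xi$ for some $\beta>\zeta$''. Now $(*)$ follows by elementarity.

Let $(\gamma_i:i<\lambda)$ enumerate $S$ increasingly. By $(*)$ choose an increasing sequence of Mahlo cardinals $\beta_k>\gamma_k$ such that $a^{\beta_k}\on(\gamma_k+1)=a\on(\gamma_k+1)$. Let $w_k\in\PP([\beta_k,\lambda))$ be a lower bound of $\{r^{\beta_k}_{\gamma_i}:i\le k\}$, and put
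$$q_k=a(\gamma_k)\cup w_k\le p.$$
For $i<k$ let $g(i,k)$ be the value of $\dot f(\gamma_i,\beta_k)$ decided by $a(\gamma_i)\cup r^{\beta_k}_{\gamma_i}$. Every common extension of $q_i$ and $q_k$ lies below this condition, and so forces $\dot f(\gamma_i,\beta_k)=g(i,k)$.

The function $g$ belongs to the ground model. By \ref{fact.wc}(1) there is an unbounded $H\subseteq\lambda$ such that $g$ is 1-1 or unary on $\nabla\cap H^2$. Some extension of $p$ forces that $H'=\{k\in H:q_k\in G\}$ is unbounded. Otherwise, by the $\lambda$-cc, $p$ would force a fixed bound on $H'$, and any $q_k$ with $k\in H$ above that bound would refute this.

In an extension where $H'$ is unbounded, let $e$ enumerate it increasingly. The embedding $u(i)=\gamma_{e(i)}$, $v(k)=\beta_{e(k)}$ yields a copy of $f$ which is 1-1 or unary on $\nabla$. \qed

\subsection*{Freezing}
For the main lemma we need long decreasing sequences of conditions with lower bounds. We will get them by making sure that each coordinate is changed only finitely often.

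\begin{Lemma}\label{lemma.freeze}
Let $\LL$ be a family of pairwise disjoint sets of infinite regular cardinality, whose union is an Easton set. Assume that each $A\in\F^p$ meets $\bigcup\{L\in\LL:|L|<|A|\}$ in fewer than $|A|$ points. Then $p+\LL:=(s^p,\F^p\cup\LL)$ is a condition, and $p+\LL\le p$.
\end{Lemma}

\begin{proof}
Each point lies in at most one new set, so \ref{def.P}(3) is preserved. Given $Z\in I_\nu(p)$, let $D=Z\cap\bigcup\{L\in\LL:|L|<\nu\}$. By assumption $|D|<\nu$. Let $L\in\LL$. If $|L|<\nu$, then $L$ misses $Z\setminus D$. If $|L|\ge\nu$, then $Z\in I_{|L|}(p)$ already, since $|Z|\le\nu$. Hence $p+\LL=_{Z\setminus D}p$.
\end{proof}

\begin{Definition}
Let $\ell$ map a set $Y$ into the uncountable regular cardinals. Write $Y_\nu=\{y:\ell(y)=\nu\}$ and $Y_{<\nu}=\{y:\ell(y)<\nu\}$. We call $\ell$ a {\em gauge} if $|Y_{<\nu}|<\nu$ for all $\nu$. A condition $p$ {\em freezes} $\ell$ if $Y_\nu\in I_\nu(p)$ for all $\nu$.
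\end{Definition}

For a gauge we have $|Y_\nu|\le\nu$. If $Y$ is an Easton set, then by the last lemma $p+\{Y_\nu:|Y_\nu|=\nu\}$ is an extension of $p$ which freezes $\ell$. Note also that a union of fewer than $\sigma$ gauges with disjoint domains and values $\ge\sigma$ is a gauge.

\begin{Lemma}\label{lemma.local}
Assume that $p$ freezes a gauge on $Y$, and $r\le p$. Then there is $D\subseteq Y$ such that $r=_{Y\setminus D}p$ and $|D\cap Y_\nu|<\nu$ for all $\nu$.
\end{Lemma}

\begin{proof}
For each uncountable $\nu$ choose $D_\nu\subseteq Y_\nu$ of size $<\nu$ with $r=_{Y_\nu\setminus D_\nu}p$. By \ref{def.P}(3), fewer than $\nu$ members of $\F^r$ of size $<\nu$ meet $Y_{<\nu}$. So we may assume that $D_\nu$ contains their intersections with $Y_\nu$. Let $D=\bigcup_\nu D_\nu$. Then $s^r$ and $s^p$ agree on $Y\setminus D$.

Let $A\in\F^r$, $\sigma=|A|$, and $A'=A\cap(Y\setminus D)$. The part of $A'$ in $Y_{<\sigma}\cup Y_\sigma$ belongs to $I_\sigma(p)$. If $A'$ meets $Y_\nu$ and $\sigma<\nu<\nu'$, then $A\cap Y_{\nu'}\subseteq D_{\nu'}$. So the remaining part of $A'$ lies in a single set $Y_\nu\setminus D_\nu$, and therefore belongs to $I_\sigma(p)$ as well.
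\end{proof}

\begin{Lemma}\label{lemma.lower}
Let $\sigma$ be uncountable, and let $h$ map a set $B$ into the ordinals. Assume $|\{b:h(b)\le\nu\}|<\nu$ for all $\nu\ge\sigma$. Then there are $B_0\subseteq B$ of size $<\sigma$ and a gauge $\ell$ on $B\setminus B_0$ with $\sigma\le\ell(b)<h(b)$ for all $b\in B\setminus B_0$.
\end{Lemma}

\begin{proof}
We use induction on $\rho=|B|$, for all $\sigma$ simultaneously. If $\rho<\sigma$, take $B_0=B$.

If $\rho\ge\sigma$ is regular, put $\ell(b)=\rho$ whenever $h(b)>\rho$. Fewer than $\rho$ points remain, and we apply the induction hypothesis to them.

If $\rho>\sigma$ is singular, let $\tau=(\sigma+\operatorname{cf}\rho)^+<\rho$. Split $B$ into $\operatorname{cf}\rho$ sets of size $<\rho$, and apply the induction hypothesis to each, with $\tau$ in place of $\sigma$. The union of the resulting gauges is a gauge. Fewer than $\tau$ points remain, and we apply the induction hypothesis to them with $\sigma$.
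\end{proof}

\begin{Lemma}\label{lemma.game}
Let $\kappa<\lambda$ be uncountable and regular, and $X=[\kappa,\lambda)$. Consider the following game. At move $\gamma<\kappa$, player I plays $p_\gamma\in\PP(X)$ and a set $K_\gamma\subseteq X$ of size $<\kappa$, and player II answers with $r_\gamma\le p_\gamma$ in $\PP(X)$. Player I has a strategy which ensures, for all $\gamma\le\xi<\kappa$:
\begin{enumerate}
\item[(a)] $p_\xi\le p_\gamma$ and $K_\gamma\subseteq K_\xi$, and $K_\xi=\bigcup_{\eta<\xi}K_\eta$ if $\xi$ is a limit;
\item[(b)] $p_\xi=_{K_\gamma}p_\gamma$;
\item[(c)] $p_{\gamma+1}\on(X\setminus K_\gamma)\le r_\gamma\on(X\setminus K_\gamma)$;
\item[(d)] every member of $\F^{p_\xi}$ of size $<\kappa$ is contained in $K_\gamma$ or disjoint from it.
\end{enumerate}
\end{Lemma}

\begin{proof}
The {\em blocks} of a condition $p$ are the classes of the least equivalence relation on $X$ under which each member of $\F^p$ of size $<\kappa$ lies in one class. By \ref{def.P}(3), blocks have size $<\kappa$.

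Player I also constructs functions $\ell_\gamma:X\to\lambda+1$, and plays $K_\gamma=\{\alpha:\ell_\gamma(\alpha)=0\}$. Let $Y^\gamma=\{\alpha:0<\ell_\gamma(\alpha)<\lambda\}$. Besides (a), (c) and $|K_\gamma|<\kappa$, we maintain the following.
\begin{enumerate}
\item[(i)] $K_\gamma\cup Y^\gamma$ is an Easton set containing $\supp p_\gamma$. The function $\ell_\gamma\on Y^\gamma$ is a gauge with values $\ge\kappa$, and $p_\gamma$ freezes it.
\item[(ii)] $\ell_\gamma$ is constant on each block of $p_\gamma$.
\item[(iii)] $\ell_{\gamma+1}\le\ell_\gamma$ pointwise. With $D_\gamma=\{\alpha:\ell_{\gamma+1}(\alpha)<\ell_\gamma(\alpha)\}$, we get $p_{\gamma+1}$ from $p_\gamma$ by lengthening sequences at points of $D_\gamma$ and adding subsets of $D_\gamma$ to the family.
\item[(iv)] At a limit $\delta$, the function $\ell_\delta$ is the pointwise minimum of the earlier $\ell_\gamma$, and $s^{p_\delta}(\alpha)$ and $\F^{p_\delta}$ are the unions of their earlier versions.
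\end{enumerate}
Since $D_\eta$ misses $K_\gamma$ for $\eta\ge\gamma$, these requirements imply (b) and (d).

As the ordinals are well-founded, each point lies in only finitely many $D_\eta$. If $A\in\F^{p_\gamma}$ has size $<\kappa$, then by (ii) each $D_\eta$ with $\eta\ge\gamma$ contains $A$ or misses it. So {\em such an $A$ meets only finitely many $D_\eta$ with $\eta\ge\gamma$.}

We start with the empty condition and with $\ell_0$ constantly $\lambda$.

\smallskip
{\em Successor step.} Write $p,r,\ell,K,Y$ for the objects at move $\gamma$. Take the set given by lemma \ref{lemma.local}, add $\supp r\setminus(K\cup Y)$ to it, and let $D$ be the union of all blocks of $p$ which meet the result. By (i) and (ii),
$$D\subseteq (Y\cup\supp r)\setminus K,\qquad |D\cap Y_\nu|<\nu\ \text{ for all }\nu,\qquad r=_{X\setminus(K\cup D)}p.$$
Let $p'$ have the sequences of $r$ on $D$, those of $p$ elsewhere, and the family $\F^p\cup\F^{r\on D}$. Then $p'$ is a condition with $p'=_Dr$ and $p'=_{X\setminus D}p$. Hence $p'=_{X\setminus K}r$ and $p'=_Kp$, and so $p'\le p$ by \ref{fact.prod}.

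The set $D$ is the union of a family $\B$ of blocks of $p'$, and $|\B|<\lambda$. For $b\in\B$ let $h(b)=\min\ell[b]$. If $h(b)\le\nu<\lambda$, then $b$ meets $D\cap(Y_{<\nu}\cup Y_\nu)$, a set of size $<\nu$. So lemma \ref{lemma.lower} applies with $\sigma=\kappa$. It gives $\B_0$ of size $<\kappa$ and a gauge $\ell'$ on $\B\setminus\B_0$ with $\kappa\le\ell'<h$.

Let $\ell_{\gamma+1}$ be $0$ on $\bigcup\B_0$, be $\ell'(b)$ on each $b\in\B\setminus\B_0$, and agree with $\ell$ outside $D$. Since blocks have size $<\kappa$, we have $|K_{\gamma+1}|<\kappa$, and $\ell_{\gamma+1}$ is a gauge on $D\setminus\bigcup\B_0$. Obtain $p_{\gamma+1}\le p'$ by freezing this gauge, as described before lemma \ref{lemma.local}. This adds only subsets of $D$ of size $\ge\kappa$. So (c), (ii) and (iii) hold, with $D_\gamma=D$. Also (i) holds, because $\ell_{\gamma+1}\on Y^{\gamma+1}$ is the union of two frozen gauges.

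\smallskip
{\em Limit step $\delta<\kappa$.} Define everything by (iv). Each $\alpha$ lies in finitely many $D_\eta$. So $s^{p_\delta}(\alpha)$ is finite, and all members of $\F^{p_\delta}$ containing $\alpha$ belong to a single earlier family. This gives \ref{def.P}(1)--(3). A union of fewer than $\kappa$ Easton subsets of $[\kappa,\lambda)$ is an Easton set. Thus $p_\delta$ is a condition. For $\nu\ge\kappa$ we have
$$Y^\delta_{<\nu}\subseteq\bigcup_{\gamma<\delta}Y^\gamma_{<\nu},\qquad Y^\delta_\nu\subseteq\bigcup_{\gamma<\delta}Y^\gamma_\nu .$$
As $\delta<\nu$, this yields (i). Clearly $|K_\delta|<\kappa$. On each member of $\F^{p_\delta}$ of size $<\kappa$ all sufficiently late $\ell_\gamma$ are constant, so (ii) holds.

It remains to show $p_\delta\le p_\gamma$ for $\gamma<\delta$. Let $Z\in I_\nu(p_\gamma)$, and put
$$T=\{\eta\in[\gamma,\delta):D_\eta\cap Z\neq\emptyset\}.$$
Then $|T|<\nu$. For $\nu\ge\kappa$ this is trivial. For $\nu<\kappa$ it holds because $Z$ is covered by fewer than $\nu$ sets, each meeting only finitely many of these $D_\eta$. For $\eta\in T$ choose $Z_\eta$ of size $<\nu$ with $p_{\eta+1}=_{Z\setminus Z_\eta}p_\gamma$. Their union $Z'$ has size $<\nu$. By (iii), the steps in $[\gamma,\delta)\setminus T$ do not touch $Z$. Hence $p_\delta=_{Z\setminus Z'}p_\gamma$.
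\end{proof}

\subsection*{Proof of lemma \ref{lemma.main}}
We press down along a play of the game, in the manner of \cite[section 2]{FSS}. Player I follows the strategy of lemma \ref{lemma.game}. Call a move $\gamma$ {\em good} if $\gamma$ is an infinite regular cardinal and $|K_\eta|<\gamma$ for all $\eta<\gamma$. Then $|K_\gamma|\le\gamma$.

At a good move let $p^+_\gamma=p_\gamma+\{K_\gamma\}$ if $|K_\gamma|=\gamma$, and $p_\gamma^+=p_\gamma$ otherwise. Player II answers with some $r_\gamma\le p_\gamma^+$ in $E_\gamma$. At all other moves II plays $p_\gamma$.

Since $\kappa$ is Mahlo, the good moves form a stationary set. For good $\gamma$ we have $K_\gamma\in I_\gamma(p_\gamma^+)$. So by (a) there is $\eta<\gamma$ with
\begin{equation}\tag{$**$}
r_\gamma=_{K_\gamma\setminus K_\eta}p^+_\gamma .
\end{equation}
Apply Fodor's lemma, and note that $|\PP(K_\eta)|<\kappa$. We find $\eta$, $t$ and an unbounded set $S$ of good moves above $\eta$ such that all $\gamma\in S$ satisfy $(**)$ and $r_\gamma\on K_\eta=t$. After removing the limit points of $S$, we have $\gamma^-:=\max(\eta,\sup(S\cap\gamma))<\gamma$ for all $\gamma\in S$. The sets $L_\gamma=K_\gamma\setminus K_{\gamma^-}$, $\gamma\in S$, are pairwise disjoint, and $|K_\gamma\setminus L_\gamma|<\gamma$.

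Fix $\xi<\kappa$, and let
$$\LL=\{L_\gamma:\gamma\in S\cap\xi,\ |L_\gamma|=\gamma\},\qquad q=p_\xi+\LL.$$
This is a condition, since the members of $\LL$ are disjoint subsets of the Easton set $K_\xi$. We claim that $t\cup q\on(X\setminus K_\eta)\le r_\gamma$ for every $\gamma\in S\cap\xi$.

Let $q_\gamma=p_\xi+\{L_\gamma\}$ if $|L_\gamma|=\gamma$, and $q_\gamma=p_\xi$ otherwise. We check the hypothesis of lemma \ref{lemma.freeze} for $q_\gamma$ and $\LL$.
\begin{itemize}
\item $L_\gamma$ is disjoint from the other members of $\LL$.
\item If $A\in\F^{p_\xi}$ and $|A|\ge\kappa$, then $|\bigcup\LL|<|A|$.
\item If $A\in\F^{p_\xi}$ and $|A|<\kappa$, let $\gamma'\in S\cap\xi$ with $\gamma'<|A|$. Then $A$ is too large to be contained in $K_{\gamma'}$. By (d) it misses $L_{\gamma'}$.
\end{itemize}
Thus $q\le q_\gamma$.

By (b) and $|K_\gamma\setminus L_\gamma|<\gamma$ we have $q_\gamma=_{K_\gamma}p_\gamma^+$. So $q_\gamma=_{K_\gamma\setminus K_\eta}r_\gamma$ by $(**)$. Furthermore $q_\gamma=_{X\setminus K_\gamma}p_\xi$, so (a) and (c) give $q_\gamma\on(X\setminus K_\gamma)\le r_\gamma\on(X\setminus K_\gamma)$. Finally $t=r_\gamma\on K_\eta$. The claim follows by applying \ref{fact.prod} to the three pieces $K_\eta$, $K_\gamma\setminus K_\eta$ and $X\setminus K_\gamma$. \qed

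\section{Appendix: partition relations and weak compactness}

A regular cardinal $\lambda$ has the {\em tree property} if every tree of height $\lambda$ with levels of size $<\lambda$ has a chain of size $\lambda$. An uncountable $\lambda$ is {\em weakly compact} if $\lambda\to(\lambda)^2_2$, that is, if every 2-coloring of $[\lambda]^2$ has a homogeneous set of size $\lambda$. ``Inaccessible'' and ``Mahlo'' are meant in the strong sense.

\begin{Fact}\label{fact.wc}
\begin{enumerate}
\item If $\lambda\to(\lambda)^2_2$, then for every $g:\nabla\to\lambda$ there is $H$ of size $\lambda$ such that $g$ is 1-1 or unary on $\nabla\cap H^2$. This is the canonical Ramsey theorem of Erd\H os and Rado; see \cite[section 5]{GS}.
\item A cardinal is weakly compact iff it is inaccessible and has the tree property. Such a cardinal is Mahlo and a limit of Mahlo cardinals. See \cite[sections 4 and 7]{Ka}.
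\item (Keisler) If $\lambda$ is weakly compact and $R\subseteq V_\lambda$, then $(V_\lambda,\in,R)$ has a transitive elementary extension with $\lambda$ as an element. See \cite[4.5]{Ka}.
\item (Silver) An uncountable regular cardinal with the tree property is weakly compact in $L$. See \cite{Mi}.
\end{enumerate}
\end{Fact}

We also used the following case of the free set theorem; see \cite{EHMR}.

\begin{Fact}\label{fact.free}
Let $\lambda$ be infinite, and let $\Phi(z)\subseteq\lambda$ have at most two elements for each $z<\lambda$. Then there is $S\subseteq\lambda$ of size $\lambda$ with $\Phi(z)\cap S\subseteq\{z\}$ for all $z\in S$.
\end{Fact}

Finally we relate $\Hg(\lambda)$ to the half graph symbol, as defined in \cite{Sh918}.

\begin{Definition}
$\lambda\to(\lambda;\lambda)^2_\theta$ means that for every $c:[\lambda]^2\to\theta$ there are ordinals $\alpha_i,\beta_i<\lambda$ $(i<\lambda)$, with $\alpha_i<\beta_i<\alpha_k$ for $i<k$, such that $c\{\alpha_i,\beta_k\}$ is the same for all $i\le k$.
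\end{Definition}

For regular $\lambda$, the principle $\Hg(\lambda)$ implies this relation for all $\theta<\lambda$. Indeed, regard $c$ as a binary function. No copy of it is 1-1 on $\nabla$, so some copy is unary on $\nabla$. After thinning out the indices, this copy is constant on $\nabla$ and its embedding $(u,v)$ is interleaved. Now take $\alpha_i=u(2i)$ and $\beta_i=v(2i+1)$.

\begin{Conclusion}
In the model of theorem \ref{thm.main} we have $2^{\aleph_0}\to(2^{\aleph_0};2^{\aleph_0})^2_\theta$ for every $\theta<2^{\aleph_0}$.
\end{Conclusion}

\end{document}
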